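\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Invariance principles for products of random matrices with positively and negatively reinforced steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a product of random invertible $d\times d$ matrices in which each new factor is, with probability $p$, a copy (or the inverse) of a uniformly chosen earlier factor, and is otherwise a fresh sample from a law $\mu$. We identify the Lyapunov exponents of these products under a first moment assumption alone. When $\mu$ is strongly irreducible, contracting and has a second moment, we prove a joint invariance principle for the ordinary product and its two reinforced versions for $p<1/2$, together with limit theorems for $p\geq1/2$. Reinforcement acts only on the part of the fluctuations that is carried by the derivative of the Lyapunov exponent with respect to the step law. The other part is a Brownian motion, which never vanishes when $d\geq2$. Unlike on the line, negative reinforcement can produce superdiffusion. Under an exponential moment we also expand the logarithm of the norm down to its Gaussian fluctuations for every $p>1/2$. A new random term enters this expansion at each of the values $p=3/4,\,5/6,\,7/8,\dots$
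\end{abstract}

\section{Introduction}

The aim of this work is to develop the fluctuation theory of step-reinforced random walks whose steps \textit{do not commute}. We begin with what is known on the line.

The elephant random walk of Sch\"utz and Trimper \cite{ST} has two natural extensions to general step distributions. In the first, the walker repeats with probability $p$ a uniformly chosen earlier step, and otherwise makes a fresh one. In the second, introduced by Bertoin \cite{BerCount}, the repeated step has its sign changed. For centred steps with finite variance and $p<1/2$, the first walk converges after rescaling to the \textit{noise reinforced Brownian motion} $t^p\int_0^ts^{-p}\dd B_s$, see \cite{BaurBertoin,BerUniv}. Bertenghi and Rosales-Ortiz \cite{BRO} obtained the joint limit of the ordinary walk and its two reinforced versions, the limit of the counterbalanced one being $t^{-p}\int_0^ts^{p}\dd B_s$. They also treated $p=1/2$. Strong laws and strong approximations were then given by Hu and Zhang \cite{HZ}. For $p>1/2$ the positively reinforced walk equals $Wn^p$ plus a Gaussian term of order $\sqrt n$ \cite{KT,Bertenghi}, whereas the counterbalanced walk is diffusive for every $p$.

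These walks have recently been considered on groups. Mukherjee \cite{Muk} showed that the speed of the elephant random walk on a Cayley tree does not depend on the memory. Peres and Qin \cite{PQ1,PQ2} studied mixing on finite groups, bounded transition probabilities on infinite groups, and proved linear escape on nonamenable Cayley graphs. We know of no invariance principle for reinforced walks with a general step law on a non-commutative group. The position is then no longer a function of the number of times each step has been used, and the martingales of \cite{Bercu,BRO} are not available for it.

We work in the classical setting for non-commutative limit theorems, the group $G=\mathrm{GL}_d(\RR)$. For independent steps, the law of large numbers is due to Furstenberg and Kesten \cite{FKe}. The central limit theorem is due to Le Page \cite{LP} under an exponential moment, and to Benoist and Quint \cite{BQ} under a second moment.

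\medskip
\textbf{The reinforced products:} Fix $p\in(0,1)$ and a probability measure $\mu$ on $G$. Take independent random variables $X_n$ with law $\mu$, $\varepsilon_n$ Bernoulli with parameter $p$, and $U_n$ uniform on $\{1,\dots,n-1\}$. Let $\hat X_1=\check X_1=X_1$ and, for $n\geq2$,
\[
(\hat X_n,\check X_n)=\begin{cases}(X_n,X_n)&\text{if }\varepsilon_n=0,\\ (\hat X_{U_n},\check X_{U_n}^{-1})&\text{if }\varepsilon_n=1.\end{cases}
\]
The ordinary, the positively reinforced and the counterbalanced products are
\[
S_n=X_n\cdots X_1,\qquad \hat S_n=\hat X_n\cdots\hat X_1,\qquad \check S_n=\check X_n\cdots\check X_1 .
\]
For $d=1$ and positive steps, their logarithms form the triplet of \cite{BRO}.

As we shall see, the law of $Z_n=(X_n,\hat X_n,\check X_n)$ approaches the following law $\Pi$. Let $X,X'$ be independent with law $\mu$. Then $\Pi$ is the mixture of the laws of
\[
(X,X,X),\qquad (X,X',X'^{-1}),\qquad (X,X',X')
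\]
with respective weights $1-p$, $p/(1+p)$ and $p^2/(1+p)$. Its first two marginals are $\mu$. Writing $\mu^\iota$ for the image of $\mu$ under inversion, the third is
\[
\check\mu=\frac{\mu+p\mu^\iota}{1+p}.
\]

Let $\|\cdot\|$ be the Euclidean operator norm and $N(g)=\log\max(\|g\|,\|g^{-1}\|)$. Moments of a law $m$ on $G$ always mean moments of $N$. If $m$ has a first moment, $\lambda_1(m)\geq\dots\geq\lambda_d(m)$ denote the Lyapunov exponents of an i.i.d.\ product with step law $m$, and we set $\lambda(m)=\lambda_1(m)$. The first order behaviour requires no algebraic hypothesis.

\begin{thm}\label{thm:LLN}
Let $p\in(0,1)$ and suppose that $\mu$ has a first moment. Denote by $\kappa_i(g)$ the $i$-th largest singular value of $g$. Then, almost surely, for $1\leq i\leq d$,
\[
\frac1n\log\kappa_i(\hat S_n)\longrightarrow\lambda_i(\mu),\qquad\frac1n\log\kappa_i(\check S_n)\longrightarrow\lambda_i(\check\mu).
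\]
\end{thm}

Our subject is therefore the triplet
\[
L_n=\log\|S_n\|-n\lambda(\mu),\qquad\hat L_n=\log\|\hat S_n\|-n\lambda(\mu),\qquad\check L_n=\log\|\check S_n\|-n\lambda(\check\mu).
\]

\textbf{The influence of a step:} We say that a law $m$ satisfies \textbf{(H)} if it has a second moment and the semigroup generated by its support is strongly irreducible and contracting. The first of these two properties means that no finite union of proper nonzero subspaces is invariant. The second means that $g_n/\|g_n\|$ converges to a matrix of rank one for some sequence $(g_n)$ in the semigroup. Both are automatic for $d=1$. If $\mu$ satisfies (H), so does $\check\mu$.

Let $\Pj$ be the projective space of $\RR^d$. We represent its points by unit vectors, write $g\cdot x$ for the action of $G$, and set
\[
\sigma(g,x)=\log|gx|,\qquad\delta(x,y)=|\langle x,y\rangle|.
\]
Under (H), the law $m$ has a unique stationary measure $\nu_m$ on $\Pj$, and its image under transposition has a unique stationary measure $\nu_m^*$. Following \cite{BQ}, put
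\begin{equation}\label{eq:f}
\psi_m(x)=\int\log\delta(x,y)\,\nu_m^*(\mathrm dy),\qquad f_m(g,x)=\sigma(g,x)+\psi_m(g\cdot x)-\psi_m(x)-\lambda(m).
\end{equation}
We split $f_m(g,x)=h_m(g)+q_m(g,x)$, where
\[
h_m(g)=\int f_m(g,x)\,\nu_m(\mathrm dx)=\iint\log\frac{|\langle gx,y\rangle|}{|\langle x,y\rangle|}\,\nu_m(\mathrm dx)\,\nu_m^*(\mathrm dy)-\lambda(m).
\]
The number $h_m(g)$ is the derivative at $s=0$ of $\lambda((1-s)m+s\delta_g)$, see Remark \ref{rem:derivative}. Finally, a function $\varphi$ on $G$ with $\check\mu(\varphi)=0$ is the sum of its centred even and odd parts,
\begin{equation}\label{eq:pm}
\varphi^\pm(g)=\frac{\varphi(g)\pm\varphi(g^{-1})}2\mp c,\qquad c=\int\frac{\varphi(g)+\varphi(g^{-1})}2\,\mu(\mathrm dg).
\end{equation}

\textbf{The invariance principles:} Let $(X,\hat X,\check X)$ have law $\Pi$. Independently, let $(x,\hat x,\check x)$ have the $\Pi$-stationary law on $\Pj^3$, which is unique by Lemma \ref{lem:unique}. Let $(B^1,B^2,B^3,B^4)$ and $(\beta^1,\beta^2,\beta^3)$ be two \textit{independent} Brownian motions whose covariance matrices at time $1$ are respectively those of
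\begin{equation}\label{eq:cov}
\big(h_\mu(X),\,h_\mu(\hat X),\,h_{\check\mu}^+(\check X),\,h_{\check\mu}^-(\check X)\big)\quad\text{and}\quad\big(q_\mu(X,x),\,q_\mu(\hat X,\hat x),\,q_{\check\mu}(\check X,\check x)\big).
\end{equation}
Our main result is the following. Convergence of processes is in the sense of Skorokhod.

\begin{thm}\label{thm:diffusive}
Let $p\in(0,1/2)$ and suppose that $\mu$ satisfies (H). Then, as $n\to\infty$, the process $n^{-1/2}(L_{\lfloor nt\rfloor},\hat L_{\lfloor nt\rfloor},\check L_{\lfloor nt\rfloor})_{t\geq0}$ converges weakly to
\begin{equation}\label{eq:limit}
\left(\beta^1_t+B^1_t,\quad\beta_t^2+t^p\int_0^ts^{-p}\dd B^2_s,\quad\beta^3_t+t^p\int_0^ts^{-p}\dd B^3_s+t^{-p}\int_0^ts^{p}\dd B^4_s\right)_{t\geq0}.
\end{equation}
If $d\geq2$, each of $\beta^1,\beta^2,\beta^3$ has positive variance.
\end{thm}

For $d=1$ the processes $\beta^i$ and $B^3$ vanish, and we recover Theorem 1.1 of \cite{BRO} without its centring hypothesis. This case also shows that the second moment cannot be dispensed with. For $d\geq2$ two new features appear. First, the second coordinate is never a noise reinforced Brownian motion. If $\Sigma^2$ is the variance in the central limit theorem for $L_n$, the variance for $\hat L_n$ is
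\[
\Sigma^2+\frac{2p}{1-2p}\,\mu(h_\mu^2),
\]
which is strictly less than the value $\Sigma^2/(1-2p)$ found on the line. Second, the counterbalanced product has a \textit{positively} reinforced component. When it is nonzero, this component takes over for $p\geq1/2$.

\begin{thm}\label{thm:super}
Suppose that $\mu$ satisfies (H). Let $(L'_n,\varphi)$ stand for either $(\hat L_n,h_\mu)$ or $(\check L_n,h^+_{\check\mu})$.
\begin{enumerate}[(i)]
\item If $p=1/2$, then for a standard Brownian motion $B$,
\[
\left(\frac{L'_{\lfloor n^t\rfloor}}{\sqrt{n^t\log n}}\right)_{t\geq0}\Longrightarrow\big(\mu(\varphi^2)^{1/2}B_t\big)_{t\geq0}.
\]
\item If $p>1/2$, then $n^{-p}L'_n$ converges almost surely to $\lim_nn^{-p}\sum_{k\leq n}\varphi(\hat X_k)$. This limit is non-degenerate if and only if $\mu(\varphi^2)>0$.
\end{enumerate}
\end{thm}

For an example, consider the isotropic walk in the hyperbolic plane. Its step is $\mathrm{diag}(e^{\ell/2},e^{-\ell/2})$ multiplied on both sides by independent uniform rotations, where the length $\ell>0$ is square integrable and not constant. Then $\check\mu=\mu$, both stationary measures are uniform, and $h_\mu=\log\cosh(\ell/2)-\lambda(\mu)$ is even. Hence, for $p>1/2$, the sequences $n^{-p}\hat L_n$ and $n^{-p}\check L_n$ have \textit{the same} non-degenerate almost sure limit.

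On the line, removing the term of order $n^p$ leaves Gaussian fluctuations. For matrices one has to remove more and more terms as $p$ approaches $1$.

\begin{thm}\label{thm:expansion}
Let $p\in(1/2,1)$ and $J=\lfloor1/(2-2p)\rfloor$. Suppose that $\mu$ satisfies (H) and that $\mu(e^{cN})<\infty$ for some $c>0$. Then there are random variables $\hat W_j,\check W_j$ such that
\[
\frac1{\sqrt n}\left(L_{\lfloor nt\rfloor},\quad\hat L_{\lfloor nt\rfloor}-\sum_{j=1}^J\hat W_j\,(nt)^{1-j(1-p)},\quad\check L_{\lfloor nt\rfloor}-\sum_{j=1}^J\check W_j\,(nt)^{1-j(1-p)}\right)_{t\geq0}
\]
converges weakly to the process obtained from \eqref{eq:limit} by replacing $t^p\int_0^ts^{-p}\dd B^i_s$ with $-t^p\int_t^\infty s^{-p}\dd B^i_s$ for $i=2,3$.
\end{thm}

The $j$-th coefficient is given by the $j$-th derivative of $\lambda$ in a random direction, and it is present when $p\geq1-1/(2j)$. Proposition \ref{prop:example} exhibits laws carried by two matrices for which none of the $\hat W_j$ vanishes, so that all these thresholds do occur.

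Let us describe the method. Because the two cocycles $f_m$ and $\sigma-\lambda(m)$ differ by a coboundary, it suffices to study the sum of $f_m$ along the walk. For independent steps this sum is a martingale \cite{BQ}. With reinforcement it acquires a drift, which is a reinforced walk with values in $C(\Pj)$ evaluated at the current direction of the product. We show that this direction may be averaged out, although it is built from the very same steps. This requires an equicontinuity estimate for a reinforced empirical process, which we derive from a regularity bound for $\nu_m^*$. Reinforced empirical distribution functions were studied by Bertoin \cite{BerEmp}. A splitting of the variance into two parts, obtained through the Poisson equation, is also known for interacting Markov chain Monte Carlo algorithms \cite{FMPV}. As in \cite{BRO}, the last step is the martingale functional central limit theorem, which we use in the following form.

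\begin{thm}[MFCLT, see VIII.3.33 in \cite{JS}]\label{thm:MFCLT}
Let $(\xi_k)$ be martingale differences in $\RR^r$ such that $(|\xi_k|^2)$ is uniformly integrable and $n^{-1}\sum_{k\leq n}\EE(\xi_k\xi_k^T\mid\FF_{k-1})$ converges in probability to a deterministic matrix. Then $(n^{-1/2}\sum_{k\leq nt}\xi_k)_{t\geq0}$ converges weakly to a Brownian motion with this covariance matrix.
\end{thm}

\noindent$\blacklozenge$ \textit{Plan of the paper.} Section \ref{sec:mart} deals with the sequence of steps and proves Theorem \ref{thm:LLN}. Section \ref{sec:reduction} reduces the products to walks on the line plus a martingale. Theorems \ref{thm:diffusive} and \ref{thm:super} are deduced in Section \ref{sec:proofs}, and Theorem \ref{thm:expansion} is proved in Section \ref{sec:expansion}. Constants $C$ may depend on $\mu$, $p$ and fixed auxiliary parameters, but not on time or on points of $\Pj$.

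\section{The martingales associated to the reinforced steps}\label{sec:mart}

Let $\FF_n$ be generated by $(X_k,\varepsilon_k,U_k)_{k\leq n}$. For $\theta\in\{p,-p\}$, call an adapted sequence $(A_n)_{n\geq1}$ a \textit{$\theta$-sum} if $\EE(A_{n+1}\mid\FF_n)=(1+\theta/n)A_n$. We attach to it
\[
\xi_1=A_1,\qquad\xi_{n+1}=A_{n+1}-(1+\theta/n)A_n,\qquad D_n=\xi_1+\dots+\xi_n,
\]
and $a_n=\prod_{k<n}(1+\theta/k)^{-1}=\Gamma(1+\theta)n^{-\theta}(1+O(1/n))$. Both $(D_n)$ and $(a_nA_n)$ are martingales, the latter being the one used in \cite{Bercu,BRO}. Summation by parts gives
\begin{equation}\label{eq:abel}
A_n=\frac1{a_n}\sum_{k\leq n}a_k\xi_k=D_n+\sum_{k<n}\frac{a_k-a_{k+1}}{a_n}D_k,\qquad a_k-a_{k+1}=\frac{\theta a_{k+1}}k.
\end{equation}
In particular,
\begin{equation}\label{eq:negsum}
|A_n|\leq2\max_{k\leq n}|D_k|\qquad\text{when }\theta=-p.
\end{equation}

If $\mu(\varphi)=0$, then $\sum_{k\leq n}\varphi(\hat X_k)$ is a $p$-sum. Suppose instead that $\check\mu(\varphi)=0$. Then $\varphi^+$ is invariant under inversion and $\mu(\varphi^+)=0$, so $\sum_{k\leq n}\varphi^+(\check X_k)=\sum_{k\leq n}\varphi^+(\hat X_k)$ is a $p$-sum. The function $\varphi^o=\varphi^--c$ is odd, and $\check\mu(\varphi^-)=0$ gives $c=-\frac{1-p}{1+p}\mu(\varphi^o)$. Hence
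\[
\EE(\varphi^-(\check X_{n+1})\mid\FF_n)=c+(1-p)\mu(\varphi^o)-\frac pn\sum_{k\leq n}\varphi^o(\check X_k)=-\frac pn\sum_{k\leq n}\varphi^-(\check X_k),
\]
and $\sum_{k\leq n}\varphi^-(\check X_k)$ is a $(-p)$-sum.

We also use the genealogy of the repetitions, as in \cite{Kuersten,BerCount}. There are an index $r(n)\leq n$ and a sign $s_n$, depending only on $(\varepsilon_k,U_k)_{k\leq n}$, such that $\hat X_n=X_{r(n)}$ and $\check X_n=X_{r(n)}^{s_n}$. Thus $\hat X_n$ has law $\mu$ and $N(\check X_n)=N(\hat X_n)$. With $(\mathbf e_i)$ the canonical basis of $\ell^2$, set
\[
\hat w_n=\sum_{k\leq n}\mathbf e_{r(k)},\qquad\check w_n=\sum_{k\leq n}s_k\mathbf e_{r(k)},\qquad\tau_n=\sum_{k\leq n}s_k-\frac{1-p}{1+p}\,n.
\]
The vector $w_n=(\hat w_n,\check w_n,\tau_n)$ of $\ell^2\oplus\ell^2\oplus\RR$ is independent of $(X_i)$. For $\mu(\varphi)=0$ and $\check\mu(\varphi)=0$ respectively, we have
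\begin{equation}\label{eq:weights}
\begin{aligned}
\sum_{k\leq n}\varphi(\hat X_k)&=\sum_i\hat w_n(i)\varphi(X_i),\\
\sum_{k\leq n}\varphi^-(\check X_k)&=\sum_i\check w_n(i)\big(\varphi^o(X_i)-\mu(\varphi^o)\big)+\tau_n\mu(\varphi^o).
\end{aligned}
\end{equation}
Write $b_n^2=\sum_{k\leq n}k^{-2p}$, and let $\|\cdot\|_{L^u}$ denote the $L^u(\PP)$ norm, for scalar or Hilbert-valued variables.

\begin{lem}\label{lem:weights}
For every $u\geq2$, we have $\|\hat w_n\|_{L^u}\leq Cn^pb_n$ and $\|\check w_n\|_{L^u}+\|\tau_n\|_{L^u}\leq C\sqrt n$. If $p>1/2$, then also
\[
\|k^{-p}w_k-n^{-p}w_n\|_{L^u}\leq Ck^{1/2-p}\qquad\text{for }k\leq n.
\]
\end{lem}

\begin{proof}
The algorithm gives $\hat w_{n+1}=(1+p/n)\hat w_n+(1-p)\mathbf e_{n+1}+\xi_{n+1}$, where $(\xi_n)$ are martingale differences of norm at most $2$. So, with $\theta=p$,
\[
a_n\hat w_n-a_k\hat w_k=\sum_{k<i\leq n}a_i\big((1-p)\mathbf e_i+\xi_i\big).
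\]
By orthogonality of the $\mathbf e_i$ and Burkholder's inequality in Hilbert space, the right-hand side has $L^u$ norm at most $C(\sum_{k<i\leq n}a_i^2)^{1/2}$. The same recursion holds with $1-p/n$ in place of $1+p/n$ for $\check w_n$, and for $\tau_n$ without the term in $\mathbf e_{n+1}$. All the claims now follow from the asymptotics of $a_n$.
\end{proof}

Hu and Zhang \cite[Theorem 1.1]{HZ} proved that $n^{-1}\sum_{k\leq n}\varphi(\hat X_k)\to\mu(\varphi)$ almost surely for $\varphi\in L^1(\mu)$. We also have $n^{-1}\sum_{k\leq n}s_k\varphi(\hat X_k)\to\frac{1-p}{1+p}\mu(\varphi)$. Indeed, for bounded $\varphi$ the difference has second moment $O(1/n)$ by Lemma \ref{lem:weights}, which gives almost sure convergence along the squares and hence along all integers. The general case follows by truncation, using the first law to bound the tail. Thus, whenever $\varphi(\cdot,\pm1)\in L^1(\mu)$,
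\begin{equation}\label{eq:slln}
\frac1n\sum_{k\leq n}\varphi(\hat X_k,s_k)\longrightarrow\frac{\mu(\varphi(\cdot,1))+p\,\mu(\varphi(\cdot,-1))}{1+p}\qquad\text{a.s.}
\end{equation}

Let $\Pi_k$ be the conditional law of $Z_{k+1}$ given $\FF_k$. For a function $F(z,x)$, write $\Pi F(x)=\int F(z,x)\Pi(\mathrm dz)$, and similarly for $\Pi_k$. The next lemma adapts Breiman's law of large numbers \cite{Breiman}.

\begin{lem}\label{lem:average}
Let $E$ be a compact metric space with a continuous action of $G^3$, let $x_0\in E$ and $x_k=Z_k\cdot x_{k-1}$. Let $F:G^3\times E\to\RR$ be continuous. Suppose that $|F(z,x)|\leq\varphi(z_1)+\varphi(z_2)$ whenever $z_3=z_2^{\pm1}$, for some $\varphi\in L^1(\mu)$. Then, almost surely:
\begin{enumerate}[(i)]
\item $\Pi_kF\to\Pi F$ uniformly on $E$;
\item $n^{-1}\sum_{k<n}\big(F(Z_{k+1},x_k)-\Pi F(x_k)\big)\to0$;
\item every limit point of $n^{-1}\sum_{k<n}\delta_{x_k}$ is a $\Pi$-stationary measure.
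\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
\Pi_kF(x)=(1-p)\int F((g,g,g),x)\,\mu(\mathrm dg)+\frac pk\sum_{i\leq k}\int F((g,\hat X_i,\hat X_i^{-s_i}),x)\,\mu(\mathrm dg),
\]
which converges to $\Pi F(x)$ by \eqref{eq:slln}. The same applies to $z\mapsto\sup_{\mathrm{dist}(x,x')\leq r}|F(z,x)-F(z,x')|$, whose $\Pi$-integral tends to $0$ with $r$. A finite $r$-net of $E$ then gives (i).

For bounded $F$, (ii) follows from (i) and the strong law for bounded martingale differences. Truncating $F$ at $\pm2K$ changes it by at most $(\varphi(z_1)-K)_++(\varphi(z_2)-K)_+$. The averages of this bound along $(Z_k)$ converge to a constant that vanishes as $K\to\infty$, so (ii) holds in general. For (iii), apply (ii) to $F(z,x)=\chi(z\cdot x)$, with $\chi$ in a countable dense subset of $C(E)$.
\end{proof}

From now on, $(\zeta_k,S'_k,m)$ stands for $(\hat X_k,\hat S_k,\mu)$ or $(\check X_k,\check S_k,\check\mu)$. Moreover $g_1,g_2,\dots$ are i.i.d.\ with law $m$, and $G_n=g_n\cdots g_1$.

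\begin{proof}[Proof of Theorem \ref{thm:LLN}]
By Lemma \ref{lem:average}, for each $x$, almost surely every limit point of $n^{-1}\sigma(S'_n,x)$ has the form $\iint\sigma\dd m\dd\nu$ with $\nu$ an $m$-stationary measure. This integral equals $\ell^{-1}\int\EE\sigma(G_\ell,x)\nu(\mathrm dx)$ for every $\ell$, so it is at most $\lambda(m)$. Taking $x$ in a basis, we get $\limsup n^{-1}\log\|S'_n\|\leq\lambda(m)$.

For the lower bound we use two results of Furstenberg and Kifer \cite{FKi}. The top exponent of a block triangular i.i.d.\ product is the largest top exponent of its diagonal blocks. If the support of $m$ acts irreducibly, then $\iint\sigma\dd m\dd\nu=\lambda(m)$ for every stationary $\nu$. Choose a basis in which the support of $m$ is block triangular with irreducible diagonal blocks, and select a block with top exponent $\lambda(m)$. The corresponding block of $S'_n$ is itself a reinforced product, so by the first paragraph it has growth rate $\lambda(m)$. This proves the case $i=1$. Applying it to exterior powers gives the others, since $\|\wedge^ig\|=\kappa_1(g)\cdots\kappa_i(g)$.
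\end{proof}

\section{Reduction to walks on the line}\label{sec:reduction}

\textit{In the rest of the paper $\mu$ satisfies (H). We drop the index $m$ from $\lambda,\nu,\nu^*,\psi,f,h,q$.}

\subsection{Preliminaries}

We equip $\Pj$ with the distance $\rho(x,x')=|x\wedge x'|$. It satisfies
\begin{equation}\label{eq:lip}
\rho(g\cdot x,g\cdot x')\leq\frac{\|\wedge^2g\|}{|gx||gx'|}\,\rho(x,x')\leq e^{4N(g)}\rho(x,x'),\qquad|\delta(x,y)-\delta(x',y)|\leq\sqrt2\rho(x,x').
\end{equation}
We recall the following results of Furstenberg and of Guivarc'h and Raugi, see \cite[Part A, Chapter III]{BL}. Under (H), the stationary measure is unique, $\lambda_1>\lambda_2$, and $n^{-1}\EE\sigma(G_n,x)\to\lambda=\iint\sigma\dd m\dd\nu$ uniformly in $x$. The transposed law also satisfies (H) and has the same exponents. The next three statements concern independent products only. They are trivial for $d=1$, so we take $d\geq2$ in their proofs.

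\begin{lem}\label{lem:coef}
There is $b\in(0,1/2)$ such that, for all $n\geq1$ and $x,y\in\Pj$,
\[
\PP\Big(\delta(G_n\cdot x,y)\leq e^{-n},\ \max_{i\leq n}N(g_i)\leq bn\Big)\leq\frac C{n^2},\qquad\PP\big(\delta(G_n\cdot x,y)\leq e^{-n}\big)\leq\frac Cn.
\]
Moreover, $\rho(G_n\cdot x,G_n\cdot y)\to0$ in probability.
\end{lem}

\begin{proof}
Suppose that adapted variables $Y_i$ have conditional means at most $0$ and conditional second moments at most $v$. For $a,s>0$, the conditional mean of $e^{s\min(Y_i,a)}$ is at most $\exp(ve^{sa}/a^2)$. Taking $a=\eta n/2$ and $s=a^{-1}\log n$ gives the Fuk--Nagaev type bound
\begin{equation}\label{eq:FN}
\PP\Big(\sum_{i\leq n}\min(Y_i,\eta n/2)>\eta n\Big)\leq e^{4v/\eta^2}n^{-2}.
\end{equation}

Fix $\eta>0$ with $12\eta<\min(1,\lambda_1-\lambda_2)$, and let $b=\eta/8$. Let $(c,\Lambda)$ be $(\sigma,\lambda)$, or $(-\sigma,-\lambda)$, or the norm cocycle on the projective space of $\wedge^2\RR^d$ together with $\lambda_1+\lambda_2$. In each case there is $\ell$ with $\sup_x\EE c(G_\ell,x)\leq\ell(\Lambda+\eta)$. The bounded function $u(x)=\ell^{-1}\sum_{j=0}^{\ell-1}\EE c(G_j,x)$ satisfies
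\[
\EE\big(c(g_1,x)+u(g_1\cdot x)\big)-u(x)=\ell^{-1}\EE c(G_\ell,x).
\]
We may therefore apply \eqref{eq:FN} to $Y_i=c(g_i,G_{i-1}\cdot x)+u(G_i\cdot x)-u(G_{i-1}\cdot x)-\Lambda-\eta$, for which $|Y_i|\leq2N(g_i)+C$. For large $n$ we obtain
\[
\PP\Big(c(G_n,x)>(\Lambda+3\eta)n,\ \max_{i\leq n}N(g_i)\leq bn\Big)\leq Cn^{-2}.
\]
The same holds for $G_n^T$. Hence on $\{\max_{i\leq n}N(g_i)\leq bn\}$, outside an event of probability $Cn^{-2}$,
\begin{equation}\label{eq:good}
|G_nx|,\ |G_n^Ty|\geq e^{(\lambda-3\eta)n},\qquad\|G_n\|\leq Ce^{(\lambda+3\eta)n},\qquad\|\wedge^2G_n\|\leq Ce^{(\lambda_1+\lambda_2+3\eta)n}.
\end{equation}

Any $g\in G$ is the sum of a rank one matrix of norm $\kappa_1(g)$ and a matrix of norm $\kappa_2(g)$. This gives $|gx||g^Ty|\leq\|g\|\,|\langle gx,y\rangle|+4\|\wedge^2g\|$, and so
\[
\delta(g\cdot x,y)\geq\frac{|gx||g^Ty|-4\|\wedge^2g\|}{\|g\|^2}.
\]
Under \eqref{eq:good}, the right-hand side for $g=G_n$ exceeds $e^{-n}$ when $n$ is large. This proves the first bound. The second follows since $n\PP(N(g_1)>bn)\leq C/n$. The last claim follows from \eqref{eq:lip} and \eqref{eq:good}, used at both points.
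\end{proof}

\begin{lem}\label{lem:unique}
A law on $G^r$ whose marginals satisfy (H) has a unique stationary measure on $\Pj^r$.
\end{lem}

\begin{proof}
Existence follows from compactness. If $Q$ is the transition operator and $\chi$ is continuous, the last claim of Lemma \ref{lem:coef}, applied to each coordinate, gives $Q^n\chi(x)-Q^n\chi(x')\to0$. It remains to integrate $x$ and $x'$ against two stationary measures.
\end{proof}

Under (H), Benoist and Quint \cite{BQ} show that $\psi$ is continuous. We need a modulus of continuity, and hence better regularity of $\nu^*$. Regularity bounds of this strength were obtained by P\'eneau \cite{Peneau} with the pivoting technique. We give a short direct proof of the one we need.

\begin{prop}\label{prop:reg}
For $t\geq2$ and $x\in\Pj$, we have $\nu^*\{y:\delta(x,y)\leq e^{-t}\}\leq Ct^{-2}\log t$. Consequently $\psi$ is bounded, and
\begin{equation}\label{eq:modulus}
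|\psi(x)-\psi(x')|\leq Ct^{-2/3}\qquad\text{whenever }t>0\text{ and }\rho(x,x')\leq e^{-t}.
\end{equation}
\end{prop}

\begin{proof}
Fix $n\geq2$. Take $y_n$ with law $\nu^*$, independent of $(g_i)$, and set $y_{k-1}=g_k^T\cdot y_k$ for $k=n,\dots,1$. Then $y_0=G_k^T\cdot y_k$ has law $\nu^*$, and
\[
\delta(x,y_0)=\delta(G_k\cdot x,y_k)\frac{|G_kx|}{|G_k^Ty_k|}\geq\delta(G_k\cdot x,y_k)\exp\Big(-2\sum_{i\leq k}N(g_i)\Big).
\]
Let $T$ be the largest $k\in\{0,\dots,n\}$ such that $N(g_i)\leq bn$ for all $i\leq k$, and let $K=m(N)+1$. By \eqref{eq:FN} with $\eta=1$ and $Y_i=N(g_i)-m(N)$, we have $\sum_{i\leq T}N(g_i)\leq Kn$ outside an event of probability $Cn^{-2}$. Therefore
\[
\PP\big(\delta(x,y_0)\leq e^{-(2K+1)n}\big)\leq Cn^{-2}+\sum_{k=0}^n\PP\big(T=k,\ \delta(G_k\cdot x,y_k)\leq e^{-n}\big).
\]
The term $k=n$ is at most $Cn^{-2}$ by the first bound of Lemma \ref{lem:coef}. For $k<n$, the event $\{T=k\}$ forces $N(g_{k+1})>bn$, which has probability at most $Cn^{-2}$. Since $G_k$ is independent of $(g_{k+1},y_k)$, the second bound of Lemma \ref{lem:coef} shows that the $k$-th term is at most $Cn^{-2}/(k+1)$. Summing over $k$ proves the first claim.

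It follows that replacing $\log\delta$ by $\max(\log\delta,-t/2)$ in the definition of $\psi$ causes an error of at most $Ct^{-2/3}$. The truncated function is Lipschitz with constant $\sqrt2e^{t/2}$, which gives \eqref{eq:modulus}.
\end{proof}

Thus $f$ is continuous and $|f(g,x)|\leq C(1+N(g))$. Integrating the identity
\begin{equation}\label{eq:dual}
\sigma(g,x)+\log\delta(g\cdot x,y)=\sigma(g^T,y)+\log\delta(x,g^T\cdot y)
\end{equation}
against $m\otimes\nu^*$, we get $\int f(g,x)m(\mathrm dg)=0$ for every $x$. Consequently
\begin{equation}\label{eq:centred}
m(h)=0,\qquad\int q(g,x)\,m(\mathrm dg)=0\ \text{ for all }x,\qquad\int q(g,x)\,\nu(\mathrm dx)=0\ \text{ for all }g.
\end{equation}

\begin{rem}\label{rem:derivative}
For $s\in[0,1)$, the law $m_s=(1-s)m+s\delta_g$ satisfies (H). Integrating \eqref{eq:f} against $m_s\otimes\nu_{m_s}$ gives $\lambda(m_s)-\lambda(m)=s\int f(g,x)\nu_{m_s}(\mathrm dx)$. By uniqueness, $\nu_{m_s}\to\nu$ as $s\to0$. So $h(g)$ is the derivative announced in the introduction.
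\end{rem}

For $\chi\in C(\Pj)$, write $[\chi]_r=\sup\{|\chi(x)-\chi(x')|:\rho(x,x')\leq r\}$.

\begin{lem}\label{lem:equi}
Let $F(g,x)$ be a linear combination of $f(g,x)$ and $f(g^{-1},x)$. There is a function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that for every finitely supported real sequence $(v_i)$,
\[
\EE\Big[\sum_iv_i\big(F(X_i,\cdot)-\EE F(X_1,\cdot)\big)\Big]_r^2\leq\omega(r)\sum_iv_i^2.
\]
\end{lem}

\begin{proof}
Let $\Phi=C(1+N)$ be an envelope of the class $\{F(\cdot,x):x\in\Pj\}$. We claim that for every finitely supported probability measure $Q$ on $G$ and every $\eta>0$, this class is covered by at most $\exp(C\eta^{-3/2})$ balls of radius $\eta\|\Phi\|_{L^2(Q)}$ in $L^2(Q)$. Such a bound is stable under linear combinations and inversion, so it suffices to check it for the terms of \eqref{eq:f}.

The functions $g\mapsto|gx|^2$ lie in a finite-dimensional vector space. Their logarithms thus form a VC-subgraph class, whose covering numbers are polynomial in $1/\eta$, uniformly in $Q$ \cite[Section 2.6]{VW}. This deals with $\sigma$. Next, if $\rho(x,x')\leq e^{-t}$ with $t\geq1$, then
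\[
|\psi(g\cdot x)-\psi(g\cdot x')|+|\psi(x)-\psi(x')|\leq C(1+N(g))\,t^{-2/3}.
\]
This follows from \eqref{eq:lip} and \eqref{eq:modulus} when $N(g)\leq t/8$, and from the boundedness of $\psi$ otherwise. Since $\Pj$ has an $e^{-t}$-net with at most $e^{Ct}$ points, the choice $t=C\eta^{-3/2}$ proves the claim.

By symmetrisation, it is enough to bound the second moment of $[\sum_i\epsilon_iv_iF(X_i,\cdot)]_r$, where the $\epsilon_i$ are independent uniform signs. Put
\[
V^2=\sum_iv_i^2\Phi(X_i)^2,\qquad V_r^2=\sum_iv_i^2[F(X_i,\cdot)]_r^2.
\]
Given $(X_i)$, the symmetrised process is sub-Gaussian for the distance $(\sum_iv_i^2(F(X_i,x)-F(X_i,x'))^2)^{1/2}$. For this distance, the entropy at radius $u$ is at most $C(V/u)^{3/2}$, and points with $\rho(x,x')\leq r$ are within $V_r$ of each other. Dudley's entropy bound \cite[Section 2.2]{VW} shows that the conditional $L^2$ norm is at most
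\[
C\int_0^{V_r}(V/u)^{3/4}\dd u=CV^{3/4}V_r^{1/4}.
\]
By H\"older's inequality, the lemma holds with $\omega(r)=C(\EE[F(X_1,\cdot)]_r^2)^{1/4}$, and this tends to $0$ by dominated convergence.
\end{proof}

\subsection{Reduction argument}

The following terminology lets us treat the three regimes together. For a random sequence $R$, set $R_n^*=\max_{k\leq n}k^{-p}|R_k|$, and recall that $b_n^2=\sum_{k\leq n}k^{-2p}$. We say that $R$ is \textit{$K$-controlled} if $\EE (R_n^*)^2\leq Kb_n^2$ for all $n$, and \textit{controlled} if this holds for some $K$. We say that $R$ is \textit{negligible} if
\[
R_n^*/b_n\to0\ \text{ in probability, when }p\leq1/2;\qquad n^{-p}R_n\to0\ \text{ a.s., when }p>1/2.
\]

\begin{lem}\label{lem:rules}\leavevmode
\begin{enumerate}[(i)]
\item If $R$ is $K$-controlled (resp.\ negligible), then $\max_{k\leq n}|R_k|$ and $\sum_{k\leq n}|R_k|/k$ are $CK$-controlled (resp.\ negligible).
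\item If $R$ is controlled and $\gamma_n\to0$ a.s., then $(\gamma_nR_n)$ is negligible.
\item If, for every $\eta>0$, $|R|$ is bounded by the sum of a negligible sequence and an $\eta$-controlled one, then $R$ is negligible.
\item Let $D_n=\xi_1+\dots+\xi_n$ be a martingale with $(\xi_k^2)$ uniformly integrable. Then $D$ is controlled. It is negligible if $\EE\xi_k^2\to0$, and also if $p\geq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (i)--(iii) follow from the definitions, from $\sum_{k\leq n}k^{p-1}\leq Cn^p$, and from the fact that $b_n\to\infty$ exactly when $p\leq1/2$. For (iv), summation by parts gives $D_n^*\leq2\max_{k\leq n}|\sum_{i\leq k}i^{-p}\xi_i|$. By Doob's inequality,
\[
\EE(D_n^*)^2\leq16\sum_{i\leq n}i^{-2p}\,\EE\xi_i^2.
\]
So $D$ is controlled, and it is negligible if $p\leq1/2$ and $\EE\xi_k^2\to0$. If $p>1/2$, then $\sum i^{-p}\xi_i$ converges a.s.\ and Kronecker's lemma applies. Finally let $p=1/2$. Truncating and recentring the increments, we write $D$ as the sum of an $\eta$-controlled martingale and a martingale $D'$ with bounded increments. Since $\EE\max_{k\leq2^{j+1}}|D'_k|^4\leq C4^j$, we have $\EE(D'^*_n)^4\leq C\log(2n)=o(b_n^4)$. We conclude with (iii).
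\end{proof}

Fix $x_0\in\Pj$ and let $x_k=S'_k\cdot x_0$. Summing \eqref{eq:f} along the walk, we get
\begin{equation}\label{eq:decomp}
\sigma(S'_n,x_0)-n\lambda=\sum_{k\leq n}h(\zeta_k)+M_n+R_n+O(1+N(X_1)),
\end{equation}
where
\[
R_n=\sum_{k=1}^{n-1}\EE\big(q(\zeta_{k+1},x_k)\mid\FF_k\big),\qquad M_n=\sum_{k=1}^{n-1}q(\zeta_{k+1},x_k)-R_n.
\]
The same formula holds for the ordinary product, with $R=0$. Each $N(\zeta_k)$ has the law of $N(X_1)$. Hence the squared increments of the martingale $M$ are uniformly integrable, and the same is true of the martingales $D$ attached to the $\theta$-sums considered below. The next result is the heart of the argument.

\begin{prop}\label{prop:main}
For every $p\in(0,1)$ and both reinforced products, $R$ is negligible.
\end{prop}

\begin{proof}
By Section \ref{sec:mart}, $R_n$ is a sum of one or two expressions of the form
\[
\theta\sum_{k<n}\frac{A_k(x_k)-\nu(A_k)}k,
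\]
where $A_k\in C(\Pj)$ and $(A_k(x))_k$ is a $\theta$-sum for each $x$. In the positive case, $\theta=p$ and $A_k=\sum_{i\leq k}f(\hat X_i,\cdot)$. In the counterbalanced case, $\theta=\pm p$ and $A_k=\sum_{i\leq k}f^\pm(\check X_i,\cdot)$, where \eqref{eq:pm} is applied to the first variable.

\textit{Step 1: the sequence $([A_k]_r)_k$ is $\omega'(r)$-controlled, with $\omega'(r)\to0$ as $r\to0$.} Condition on $w_n$ in \eqref{eq:weights} and apply Lemmas \ref{lem:equi} and \ref{lem:weights}. Using also the continuity of $x\mapsto\mu(f^o(\cdot,x))$, we find $\omega(r)\to0$ such that
\[
\EE[A_n]_r^2\leq\omega(r)\,n^{2p}b_n^2\quad\text{if }\theta=p,\qquad\EE[A_n]_r^2\leq\omega(r)\,n\quad\text{if }\theta=-p.
\]
Now $a_k[A_k]_r$ is a submartingale. For $\theta=p$, the claim is Doob's inequality. For $\theta=-p$, Doob's inequality gives $\EE\max_{2^j\leq k\leq2^{j+1}}[A_k]_r^2\leq C\omega(r)2^j$, and we use $\sum_{2^j\leq n}2^{j(1-2p)}\leq Cb_n^2$.

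\textit{Step 2: reduction to finitely many points.} Take a finite continuous partition of unity $(\chi_l)$ on $\Pj$, with $\chi_l$ supported in a ball of radius $r$ and centre $y_l$. Then
\[
\Big|A_k(x_k)-\nu(A_k)-\sum_lA_k(y_l)\big(\chi_l(x_k)-\nu(\chi_l)\big)\Big|\leq2[A_k]_r.
\]
By Step 1 and Lemma \ref{lem:rules} (i) and (iii), it remains to prove that $\sum_{k\leq n}c_kA_k(y)/k$ is negligible, where $y\in\Pj$ and $\chi\in C(\Pj)$ are fixed and $c_k=\chi(x_k)-\nu(\chi)$.

\textit{Step 3: averaging.} Write $A_k$ for $A_k(y)$ and set $\gamma_k=(c_1+\dots+c_k)/(k+1)$. This sequence is adapted and bounded. It tends to $0$ a.s., by Lemma \ref{lem:average} (iii) and the uniqueness of $\nu$. Since
\[
\frac{A_{k+1}}{k+1}-\frac{A_k}k=\frac1{k+1}\Big(\xi_{k+1}-(1-\theta)\frac{A_k}k\Big),
\]
summation by parts gives
\[
\sum_{k\leq n}c_k\frac{A_k}k=\frac{n+1}n\gamma_nA_n+(1-\theta)\sum_{k<n}\frac{\gamma_kA_k}k-\sum_{k<n}\gamma_k\xi_{k+1}.
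\]
The sequence $A$ is controlled: use \eqref{eq:abel} and Doob's inequality if $\theta=p$, and \eqref{eq:negsum} if $\theta=-p$. The first two terms are therefore negligible by Lemma \ref{lem:rules} (i) and (ii). The last term is a martingale, and $\EE(\gamma_k^2\xi_{k+1}^2)\to0$ by uniform integrability. It is negligible by Lemma \ref{lem:rules} (iv).
\end{proof}

\section{Proof of Theorems \ref{thm:diffusive} and \ref{thm:super}}\label{sec:proofs}

Let $e_1,\dots,e_d$ be the canonical basis of $\RR^d$. We pass from vectors to norms through
\begin{equation}\label{eq:norm}
0\leq\log\|g\|-\max_i\sigma(g,e_i)\leq\log d.
\end{equation}
Denote by $M^{1,i},M^{2,i},M^{3,i}$ the martingales in \eqref{eq:decomp} for $S,\hat S,\check S$ and $x_0=e_i$. Denote by $A^1,\dots,A^4$ the partial sums of
\[
h_\mu(X_k),\qquad h_\mu(\hat X_k),\qquad h^+_{\check\mu}(\check X_k),\qquad h^-_{\check\mu}(\check X_k).
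\]
Then $D^1=A^1$ is a martingale, $A^2$ and $A^3$ are $p$-sums, and $A^4$ is a $(-p)$-sum. Let $D^2,D^3,D^4$ be the martingales attached to them in Section \ref{sec:mart}.

\begin{lem}\label{lem:joint}
Let $p\in(0,1)$. Jointly over all indices, $n^{-1/2}D^j_{\lfloor n\cdot\rfloor}\Rightarrow B^j$ and $n^{-1/2}M^{j,i}_{\lfloor n\cdot\rfloor}\Rightarrow\beta^j$.
\end{lem}

\begin{proof}
Let $\mathbf x_k\in\Pj^{3d}$ consist of the points $S_k\cdot e_i$, $\hat S_k\cdot e_i$ and $\check S_k\cdot e_i$. Apart from the first one, the increments of our vector of martingales are $F(Z_{k+1},\mathbf x_k)-\Pi_kF(\mathbf x_k)$, where the coordinates of $F$ are the functions appearing in \eqref{eq:cov}. By \eqref{eq:centred}, $\Pi F=0$. Lemma \ref{lem:average} (i), applied to the entries of $F$ and $FF^T$, shows that the conditional covariance matrix of this increment is $\Pi(FF^T)(\mathbf x_k)+o(1)$ a.s.

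By Lemma \ref{lem:unique}, the only $\Pi$-stationary measure on $\Pj^{3d}$ is the law of $(x,\hat x,\check x)$ with each coordinate repeated $d$ times. By Lemma \ref{lem:average} (iii), the averaged covariance matrices converge to the integral of $\Pi(FF^T)$ against this law. Theorem \ref{thm:MFCLT} therefore applies, and the limit of $M^{j,i}$ does not depend on $i$. Finally, by the last identity in \eqref{eq:centred}, the second vector in \eqref{eq:cov} has conditional mean zero given $(X,\hat X,\check X)$. The two vectors are thus uncorrelated, which gives the independence of $B$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusive}]
For $p<1/2$ we have $n^pb_n\leq C\sqrt n$, so Proposition \ref{prop:main} gives $n^{-1/2}\max_{k\leq n}|R_k|\to0$ in probability. In view of \eqref{eq:decomp}, \eqref{eq:norm} and Lemma \ref{lem:joint}, we only have to pass to the limit in \eqref{eq:abel} at time $\lfloor nt\rfloor$, for $t$ in a compact interval.

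After division by $\sqrt n$, the terms with $k>\eta n$ converge by the continuous mapping theorem. Since $\EE\max_{i\leq k}|D_i|\leq C\sqrt k$, the supremum in $t$ of the contribution of the other terms has mean at most $C\eta^{1/2-p}$ if $\theta=p$, and at most $C\eta^{1/2}$ if $\theta=-p$. Letting $\eta\to0$, we obtain, jointly with the convergences in Lemma \ref{lem:joint},
\[
n^{-1/2}A^j_{\lfloor nt\rfloor}\Longrightarrow B^j_t+\theta t^\theta\int_0^ts^{-\theta-1}B^j_s\dd s=t^\theta\int_0^ts^{-\theta}\dd B^j_s.
\]
This proves the convergence to \eqref{eq:limit}.

Now let $d\geq2$, and suppose that $q=0$ almost everywhere for $m\otimes\nu$. Take $x,x',y$ with laws $\nu,\nu,\nu^*$, independent of each other and of $(g_i)$. Summing \eqref{eq:f}, we get almost surely
\[
\sigma(G_n,x)-\sigma(G_n,x')=\psi(x)-\psi(x')-\psi(G_n\cdot x)+\psi(G_n\cdot x').
\]
By Lemma \ref{lem:coef} and Proposition \ref{prop:reg}, both $\psi(G_n\cdot x)-\psi(G_n\cdot x')$ and $\log\delta(G_n\cdot x,y)-\log\delta(G_n\cdot x',y)$ tend to $0$ in probability. By \eqref{eq:dual}, so does
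\[
\log\delta(x,G_n^T\cdot y)-\log\delta(x',G_n^T\cdot y)-\psi(x)+\psi(x').
\]
The law of this variable does not depend on $n$. Hence $|\langle x,y\rangle|=e^{\psi(x)-\psi(x')}|\langle x',y\rangle|$ almost surely. Proposition \ref{prop:reg}, applied to $m$ and to its transpose, shows that neither $\nu^*$ nor $\nu$ charges a hyperplane. So $x\neq x'$ a.s., and $y$ lies in a union of two hyperplanes determined by $(x,x')$. This has probability zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
For $p\geq1/2$, the sequences $M^{j,i}$ and $A^4$ are negligible by Lemma \ref{lem:rules} and \eqref{eq:negsum}. By \eqref{eq:decomp}, \eqref{eq:norm} and Proposition \ref{prop:main}, the difference
\[
E_n=L'_n-\sum_{k\leq n}\varphi(\hat X_k)
\]
is therefore negligible. For $p=1/2$ this implies that $\sup_{t\leq T}|E_{\lfloor n^t\rfloor}|/\sqrt{n^t\log n}\to0$ in probability for each $T$. For $p>1/2$ it says that $n^{-p}E_n\to0$ a.s. It thus suffices to have both statements for $\sum_{k\leq n}\varphi(\hat X_k)$ in place of $L'_n$. This is a positively reinforced walk on the line, with centred steps of variance $\mu(\varphi^2)$, and for such walks they are Theorem 1.4 and Proposition 2.5 of \cite{BRO}.
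\end{proof}

\section{The superdiffusive regime: proof of Theorem \ref{thm:expansion}}\label{sec:expansion}

\textit{In this section $p>1/2$ and $\mu$ has an exponential moment.}\smallskip

We now need to know the remainder $R_n$ in \eqref{eq:decomp} up to $o(\sqrt n)$. We expand it by solving the Poisson equation repeatedly. Let $P\chi(x)=\int\chi(g\cdot x)m(\mathrm dg)$, and let $\|\cdot\|_\alpha$ be the $\alpha$-H\"older norm on $\Pj$. Le Page's theorem \cite{LP}, see also \cite[Part A, Chapter V]{BL}, states that for every sufficiently small $\alpha>0$, the norm of $P^n-\nu$ on $C^\alpha(\Pj)$ decays exponentially. The operator $\mathcal G=\sum_{n\geq0}(P^n-\nu)$ is thus bounded on $C^\alpha(\Pj)$, and $(I-P)\mathcal G\chi=\chi-\nu(\chi)$.

The continuous function $\psi$ solves $(I-P)\psi=\bar\sigma-\lambda$, where $\bar\sigma=\int\sigma(g,\cdot)m(\mathrm dg)$. It therefore differs from $\mathcal G\bar\sigma$ by a constant. Set $f_1=f$ and, for $\mathbf g=(g_1,\dots,g_j)\in G^j$,
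\[
h_j(\mathbf g)=\nu(f_j(\mathbf g,\cdot)),\qquad\psi_j(\mathbf g,\cdot)=\mathcal Gf_j(\mathbf g,\cdot),\qquad f_{j+1}(\mathbf g,g,x)=\psi_j(\mathbf g,g\cdot x)-P\psi_j(\mathbf g,\cdot)(x).
\]
We have $|\sigma(g,x)-\sigma(g,x')|\leq\min(2N(g),\sqrt2e^{2N(g)}\rho(x,x'))$. Together with \eqref{eq:lip}, this gives by induction, for \textit{every} sufficiently small $\alpha>0$,
\begin{equation}\label{eq:holder}
\|f_j(\mathbf g,\cdot)\|_\alpha+\|\psi_j(\mathbf g,\cdot)\|_\alpha\leq C_{j,\alpha}\prod_{i\leq j}e^{5\alpha N(g_i)}.
\end{equation}

Let $m+\Delta_k$ be the conditional law of $\zeta_{k+1}$ given $\FF_k$. For a kernel $K$ with $j$ variables in $G$ and a signed measure $\Delta$, write $K[\Delta]$ for the integral of these variables against $\Delta^{\otimes j}$. With this notation,
\begin{equation}\label{eq:R}
R_n=\sum_{k=1}^{n-1}\big(f_1[\Delta_k](x_k)-h_1[\Delta_k]\big).
\end{equation}

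\begin{lem}\label{lem:V}
Fix $j\geq1$, and let $K$ be $f_j$ or $\psi_j$. Then:
\begin{enumerate}[(i)]
\item $\EE\|K[\Delta_{k+1}]-K[\Delta_k]\|_\infty\leq C/k$;
\item $\EE\|K[\Delta_k]\|_\infty^2\leq Ck^{-j(1-p)}$;
\item there is an integrable variable $H_j$ with $\EE|h_j[\Delta_k]-k^{-j(1-p)}H_j|\leq Ck^{-1/2-(j-1)(1-p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to a fixed measure, $\Delta_k$ is $p$ times the empirical measure of $(\hat X_i)_{i\leq k}$ or of $(\check X_i^{-1})_{i\leq k}$. Fix $\alpha_0$ so small that \eqref{eq:holder} holds and $\Psi=e^{5\alpha_0N}\in L^{2j}(\mu)$. Then $\int\Psi\dd|\Delta_k|$ and $k\int\Psi\dd|\Delta_{k+1}-\Delta_k|$ are bounded in $L^{2j}$. By multilinearity this gives (i). It also shows that $\|K[\Delta_k]\|_{\alpha_0}$ is bounded in $L^2$.

For a finitely supported sequence $v$, put $\Xi(v)=\sum_iv(i)(\delta_{X_i}-\mu)$. Since $\check\mu=(1-p)\mu+p\check\mu^\iota$, we have $k\Delta_k=\Theta(w_k)$, where in the positive and the counterbalanced case respectively
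\[
\Theta(v,v',\tau)=p\,\Xi(v),\qquad\Theta(v,v',\tau)=\frac p2\Big(\Xi(v-v')+\Xi(v+v')^\iota+\tau(\mu^\iota-\mu)\Big).
\]
We claim that for every even integer $u$ and all deterministic, finitely supported $w^1,\dots,w^j$ in $\ell^2\oplus\ell^2\oplus\RR$,
\begin{equation}\label{eq:multi}
\Big\|\int K(\cdot,x)\dd\big(\Theta(w^1)\otimes\dots\otimes\Theta(w^j)\big)\Big\|_{L^u}\leq C\prod_{l\leq j}|w^l|,
\end{equation}
uniformly in $x$, and that the same holds for $h_j$. Indeed, the $u$-th power of the integral is a multilinear expression in $ju$ measures. Expand it according to the terms of $\Theta$ and integrate out the deterministic measures, each of which contributes a factor $|\tau|$. What remains is a sum over tuples $(i_1,\dots,i_s)$ of products of weights, multiplied by integrals against $\bigotimes_l(\delta_{X_{i_l}}-\mu)$. Such an integral has mean zero if some index occurs exactly once. Otherwise its mean is bounded by a constant, by \eqref{eq:holder} with $\alpha$ so small that $e^{5\alpha N}\in L^{ju}(\mu)$. Group the remaining tuples according to the partition of $\{1,\dots,s\}$ that they induce. All blocks have size at least two, and $\sum_i\prod_{l\in I}|v^l(i)|\leq\prod_{l\in I}|v^l|$ when $|I|\geq2$. This proves \eqref{eq:multi}.

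Condition on $w_k$. By \eqref{eq:multi} and Lemma \ref{lem:weights}, $\|K[\Delta_k](x)\|_{L^u}\leq Ck^{-j(1-p)}$. Take a $k^{-j/\alpha_0}$-net of $\Pj$ with at most $Ck^{dj/\alpha_0}$ points. The $L^2$ norm of $\|K[\Delta_k]\|_\infty$ is then at most
\[
Ck^{dj/(\alpha_0u)}\,k^{-j(1-p)}+Ck^{-j},
\]
and (ii) follows by taking $u$ large. Finally, by multilinearity, \eqref{eq:multi} and the last bound in Lemma \ref{lem:weights},
\[
\EE\big|k^{j(1-p)}h_j[\Delta_k]-n^{j(1-p)}h_j[\Delta_n]\big|\leq Ck^{1/2-p}\qquad\text{for }k\leq n.
\]
So this sequence has a limit $H_j$ in $L^1$, and letting $n\to\infty$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Write $Y_n\approx Y'_n$ if $\EE\max_{k\leq n}|Y_k-Y_k'|=o(\sqrt n)$, and set $T^j_n=\sum_{k=1}^{n-1}f_j[\Delta_k](x_k)$. The Poisson equation gives
\[
f_j[\Delta_k](x_k)=h_j[\Delta_k]+\big(\psi_j[\Delta_k](x_k)-\psi_j[\Delta_k](x_{k+1})\big)+\big(\psi_j[\Delta_k](x_{k+1})-P\psi_j[\Delta_k](x_k)\big).
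\]
By telescoping and Lemma \ref{lem:V} (i), the maximum up to time $n$ of the partial sums of the first bracket has mean $O(\log n)$. The second bracket has conditional mean $f_{j+1}[\Delta_k](x_k)$ given $\FF_k$, because $f_{j+1}$ is centred under $m$ in its last matrix variable. Its second moment tends to $0$ by Lemma \ref{lem:V} (ii). Doob's inequality now yields
\[
T^j_n\approx\sum_{k<n}h_j[\Delta_k]+T_n^{j+1}.
\]
By Lemma \ref{lem:V} (ii) again, $T^j_n\approx0$ as soon as $j(1-p)>2$. For $j\geq2$, Lemma \ref{lem:V} (iii) gives $\sum_{k<n}h_j[\Delta_k]\approx H_j\sum_{k<n}k^{-j(1-p)}$, and this is $\approx0$ when $j>J$. We conclude from \eqref{eq:R} that
\begin{equation}\label{eq:W}
R_n\approx\sum_{j=2}^JW_j\,n^{1-j(1-p)},\qquad W_j=\frac{H_j}{1-j(1-p)}.
\end{equation}
The variables $W_j$ do not depend on $x_0$.

It remains to treat the sums $A^j$ of Section \ref{sec:proofs}. The argument given there for $A^1$ and $A^4$ holds for every $p$. Let $A$ be $A^2$ or $A^3$, and define $W_1=\lim n^{-p}A_n=\Gamma(1+p)^{-1}\sum_ka_k\xi_k$. From \eqref{eq:abel} and a summation by parts,
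\[
A_i-W_1i^p=D_i-\sum_{k\geq i}\frac{a_k-a_{k+1}}{a_i}D_k+O(|W_1|).
\]
The weights in this sum are positive, add up to one, and are at most $Ci^pk^{-1-p}$. Divide by $\sqrt n$. The maximum of the right-hand side over $i\leq\eta n$ then has mean at most $C\sqrt\eta+o(1)$. For $i\leq Tn$, the terms with $k>n/\eta$ contribute at most $C_T\,\eta^{p-1/2}$ to the mean of the maximum. The continuous mapping theorem applies to the remaining terms. Letting $\eta\to0$, we obtain, jointly with the convergences in Lemma \ref{lem:joint},
\[
\frac{A^j_{\lfloor nt\rfloor}-W_1(nt)^p}{\sqrt n}\Longrightarrow B^j_t-pt^p\int_t^\infty s^{-p-1}B^j_s\dd s=-t^p\int_t^\infty s^{-p}\dd B^j_s,\qquad j=2,3.
\]
Together with \eqref{eq:decomp}, \eqref{eq:norm} and \eqref{eq:W}, this proves the theorem.
\end{proof}

We end by showing that no term of the expansion can be omitted in general.

\begin{prop}\label{prop:example}
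Let $\mathsf a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\mathsf b=\mathsf a^T$ and $\mu_s=(1-s)\delta_{\mathsf a}+s\delta_{\mathsf b}$. For all $s\in(0,1)$ outside a countable set, all $p\in(1/2,1)$ and all $j\leq J$, the coefficient $\hat W_j$ associated with $\mu_s$ is not almost surely zero.
\end{prop}

\begin{proof}
No line is fixed by both a positive power of $\mathsf a$ and a positive power of $\mathsf b$, and $\mathsf a^n/\|\mathsf a^n\|$ tends to a matrix of rank one. So $\mu_s$ satisfies (H). By a theorem of Peres \cite{Peres}, a simple top exponent is analytic in the positive weights of a finitely supported law. Thus $\Lambda(s)=\lambda(\mu_s)$ is analytic on $(0,1)$.

Take $m=\mu_s$ and $\Delta=\delta_{\mathsf b}-\delta_{\mathsf a}$, and let $\nu'$ be the stationary measure of $\mu_{s+u}$. Stationarity and the Poisson equation give
\[
\Lambda(s+u)-\Lambda(s)=u\,\nu'(f_1[\Delta]),\qquad\nu'(f_j[\Delta])=h_j[\Delta]+u\,\nu'(f_{j+1}[\Delta]).
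\]
Hence $h_j[\Delta]=\Lambda^{(j)}(s)/j!$. Moreover $k^{1-p}\Delta_k\to pY\Delta$ a.s., where $Y=\lim k^{-p}\sum_{i\leq k}(\mathbf 1_{\{\hat X_i=\mathsf b\}}-s)$ is non-degenerate. Therefore, for $1\leq j\leq J$,
\[
\hat W_j=\frac{\Lambda^{(j)}(s)\,(pY)^j}{j!\,(1-j(1-p))}.
\]

It suffices to check that $\Lambda$ is not a polynomial, for then each of its derivatives has countably many zeros. By subadditivity, $\limsup_{s\to0}\Lambda(s)\leq\ell^{-1}\log\|\mathsf a^\ell\|$ for every $\ell$, so $\Lambda(0+)=0$. On the other hand, the upper left entry is supermultiplicative on nonnegative matrices, and it equals $k+1$ for $\mathsf a^k\mathsf b$. Cutting the product into such blocks gives
\[
\Lambda(s)\geq s\sum_{k\geq0}s(1-s)^k\log(k+1).
\]
Hence $\Lambda(s)/s\to\infty$ as $s\to0$, which is impossible for a polynomial vanishing at $0$.
\end{proof}

\end{document}
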